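\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp remainders in Hayman's regularity theorem]{Sharp remainder estimates in Hayman's regularity theorem for univalent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bazilevich inequality, Dirichlet integral, Hayman index, maximum modulus, Tauberian remainder, univalent function}
\subjclass[2020]{Primary 30C50; Secondary 30C55, 40E05}

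\begin{abstract}
Duren proved in 1974 that if a normalized univalent function $f(z)=\sum a_nz^n$ satisfies $(1-r)^2f(r)=\lambda+O((1-r)^\delta)$ with $\lambda\ne0$, then $a_n/n=\lambda+O(1/\log n)$, and he asked how far this can be improved. We show that the best possible remainder is $O(n^{-\beta/2}(\log n)^{(\beta-3)/2})$, where $\beta=\min\{\delta,1\}$. We also bound the error in Hayman's regularity theorem $|a_n|/n\to\alpha$ by a weighted integral of the maximum modulus. For a radial remainder of order $\delta\le1$ we find the sharp order of this error: it is $n^{-\delta}$ if $\delta<\frac12$, $n^{-1/2}\log n$ if $\delta=\frac12$, and $n^{-5\delta/(2\delta+4)}$ if $\delta>\frac12$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\SSS$ be the class of functions $f(z)=z+a_2z^2+\cdots$ that are analytic and injective in the unit disc $\D$, and let $\T=\partial\D$. Write $M(r,f)=\max_{|z|=r}|f(z)|$, and let $k(z)=z/(1-z)^2$ be the Koebe function. Every $f\in\SSS$ satisfies
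\begin{equation}\label{growth}
|f(z)|\le k(|z|),\qquad \left|\frac{f'(z)}{f(z)}\right|\le\frac{k'(|z|)}{k(|z|)},\qquad 0<|z|<1.
\end{equation}
Hence $M(r,f)/k(r)$ decreases to a limit $\alpha\in[0,1]$, the Hayman index of $f$. If $\alpha>0$, then $|f(re^{i\theta})|/k(r)\to\alpha$ along exactly one radius, called the direction of maximal growth. These facts can be found in \cite[Chapters~2 and~5]{Duren83}.

The regularity theorem of Hayman~\cite{Hayman55} states that $|a_n|/n\to\alpha$. Milin~\cite{Milin70} gave a second proof, based on a Tauberian theorem and on an inequality of Bazilevich~\cite{Bazilevich}. Shirokov~\cite{Shirokov} showed that the convergence can be arbitrarily slow; see also \cite{Lebedev}. A rate can therefore be expected only in terms of the radial behavior of $f$. In this direction Duren~\cite{Duren74} proved that if $f\in\SSS$ and
\begin{equation}\label{hyp}
(1-r)^2f(r)=\lambda+O\big((1-r)^\delta\big),\quad r\to1^-,
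\end{equation}
for some $\lambda\ne0$ and $\delta>0$, then
\begin{equation}\label{duren}
\frac{a_n}{n}=\lambda+O\left(\frac1{\log n}\right).
\end{equation}
He asked to what extent \eqref{duren} can be improved. The question is Problem~6.31 in the collection of Hayman and Lingham~\cite{HL}, and we know of no improvement of \eqref{duren} in the literature.

We answer this question for every $\delta>0$, and then treat the corresponding question for $|a_n|$ and the maximum modulus. The notation $A\lesssim B$ means that $A\le CB$ with $C$ independent of the variables under consideration, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\begin{theorem}\label{T1}
Let $\delta>0$ and $\beta=\min\{\delta,1\}$. If $f\in\SSS$ satisfies \eqref{hyp} with $\lambda\ne0$, then
\begin{equation}\label{main}
\left|\frac{a_n}{n}-\lambda\right|\lesssim n^{-\frac\beta2}(\log n)^{\frac{\beta-3}{2}},\quad n\ge2.
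\end{equation}
\end{theorem}

The power of $n$ in \eqref{main} comes from the modulus of $f(r)$, which controls a Dirichlet integral at each scale near the point $1$. The argument of $f(r)$ is what yields the additional logarithmic factor.

Our second result is a quantitative form of Hayman's theorem. It requires no assumption on how $M(r,f)/k(r)$ approaches its limit.

\begin{theorem}\label{T2}
For each $0<\alpha\le1$ there is a constant $C=C(\alpha)$ such that every $f\in\SSS$ with Hayman index $\alpha$ satisfies
$$
\left|\frac{|a_n|}{n}-\alpha\right|\le\frac{C}{\sqrt n}\int_0^{1-\frac1n}\left(\frac{M(r,f)}{k(r)}-\alpha\right)\frac{dr}{(1-r)^{3/2}},\quad n\ge2.
$$
\end{theorem}

This bound is linear in the radial remainder, whereas \eqref{main} involves its square root. The reason is that the first order deviation from the Koebe function affects only the argument of $a_n$. For remainders that decay fast, a second estimate has to be combined with the one behind Theorem~\ref{T2}. Define
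$$
\Lambda_\delta(n)=
\begin{cases}
n^{-\delta},&0<\delta<\frac12,\\
n^{-\frac12}\log n,&\delta=\frac12,\\
n^{-\frac{5\delta}{2\delta+4}},&\frac12<\delta\le1.
\end{cases}
$$

\begin{theorem}\label{T3}
Let $0<\delta\le1$. If $f\in\SSS$ satisfies
\begin{equation}\label{hypM}
(1-r)^2M(r,f)=\alpha+O\big((1-r)^\delta\big),\quad r\to1^-,
\end{equation}
with $\alpha>0$, then $\big||a_n|/n-\alpha\big|\lesssim\Lambda_\delta(n)$ for $n\ge2$.
\end{theorem}

The last result shows that Theorems~\ref{T1} and~\ref{T3} are best possible, including the logarithmic factors, the saturation at $\delta=1$ and the transition at $\delta=\frac12$.

\begin{theorem}\label{T4}
The following statements hold.
\begin{itemize}
\item[\rm(i)] For each $\delta>0$ there is $f\in\SSS$ which satisfies \eqref{hyp} with $\lambda\ne0$ and
$$
\limsup_{n\to\infty}n^{\frac\beta2}(\log n)^{\frac{3-\beta}2}\left|\frac{a_n}{n}-\lambda\right|>0,\quad\beta=\min\{\delta,1\}.
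$$
\item[\rm(ii)] For each $0<\delta\le1$ there is $f\in\SSS$ which satisfies \eqref{hypM} with $\alpha>0$ and
$$
\limsup_{n\to\infty}\frac1{\Lambda_\delta(n)}\left(\frac{|a_n|}{n}-\alpha\right)>0.
$$
\end{itemize}
\end{theorem}

As in Milin's approach, we start from the Dirichlet integral of $\log(f/k)$. Instead of using a general Tauberian theorem, we apply Bazilevich's inequality to a Koebe transform of $f$ at every dyadic scale. The factorization of $f$ as $k$ times an exponential, and the radial quantities $\log(k/|f|)$ and $\log(k'/|f'|)$, also appear in Zhang's recent work on the Zalcman conjecture~\cite{Zhang}. There they serve to compare $|a_n|$ with $n$ for functions close to $k$.

Theorem~\ref{T1} is proved in Section~\ref{S2}. Section~\ref{S3} contains the proofs of Theorems~\ref{T2} and~\ref{T3}, whose main step is a cancellation estimate obtained from an identity of Hardy--Stein--Spencer type. The examples are constructed in Section~\ref{S4}.

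\section{Proof of Theorem~\ref{T1}}\label{S2}

Taylor and Fourier coefficients of a function $g$ are denoted by $\widehat g(j)$, and $dA$ is area measure. For $g$ analytic in $\D$ and $0<s\le1$, put
$$
D(g,s)=\int_{|\zeta|<s}|g'|^2\,dA=\pi\sum_{j\ge1}j|\widehat g(j)|^2s^{2j},\qquad D(g)=D(g,1).
$$
We first record three standard facts.

\begin{letterlemma}\label{LA}
Let $g$ be analytic in $\D$ with $g(0)=0$ and $D(g)\le D_0<\infty$. Then:
\begin{itemize}
\item[\rm(i)] $\pi|g(\zeta)|^2\le D(g,s)\log\frac{1}{1-|\zeta|^2/s^2}$ for $|\zeta|<s\le1$;
\item[\rm(ii)] $D(g,2^{-\vartheta})\le D(g,\frac12)^\vartheta D(g)^{1-\vartheta}$ for $0<\vartheta<1$;
\item[\rm(iii)] $\int_{-\pi}^\pi|g(se^{i\psi})|^2e^{|g(se^{i\psi})|}\,d\psi\le C(D_0)D(g)$ for $0<s\le1$.
\end{itemize}
\end{letterlemma}

Parts (i) and (ii) follow from the Cauchy--Schwarz and H\"older inequalities. For (iii), use the Lebedev--Milin inequality \cite[Section~5.1]{Duren83}
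\begin{equation}\label{LM}
\|e^h\|_{H^2}^2\le e^{D(h)/\pi},\quad h(0)=0.
\end{equation}
Applied to constant multiples of $g/\sqrt{D(g)}$, it bounds all exponential moments of $|g|/\sqrt{D(g)}$.

The next lemma is Bazilevich's inequality \cite{Bazilevich}, \cite[Chapter~5]{Duren83}, with the omitted area retained. This term is needed in Section~\ref{S3}, so we include a proof.

\begin{lemma}\label{Lbaz}
Let $F\in\SSS$ satisfy $|F(s)|/k(s)\to e^{-\Delta}>0$ as $s\to1^-$, and let $g=\log(F/k)$ with $g(0)=0$. Then
$$
D(g)+\int_{\C\setminus F(\D)}\frac{dA(w)}{|w|^2}\le2\pi\Delta.
$$
\end{lemma}

\begin{proof}
Let $X_s=\{|w|<k(s)\}\setminus F(s\D)$. By \eqref{growth} and Green's formula,
\begin{align*}
\int_{X_s}\frac{dA(w)}{|w|^2}&=2\pi\log k(s)-\int_{|z|=s}\log|F|\,d\arg F\\
&=2\pi\log\frac{k(s)}s-\pi\sum_{j\ge1}j\Big|\widehat g(j)+\frac2j\Big|^2s^{2j}.
\end{align*}
Expanding the square gives
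\begin{equation}\label{area}
D(g,s)+\int_{X_s}\frac{dA(w)}{|w|^2}=4\pi\log(1+s)-4\pi\Re g(s^2)\to4\pi\log2+4\pi\Delta.
\end{equation}
In particular $D(g)<\infty$, and so $(1-|z|)g'(z)\to0$ as $|z|\to1$. Consequently, for $z=1-(1-s)\xi$ with $\Re\xi>0$ fixed,
$$
(1-s)\left|\frac{F'(z)}{F(z)}\right|\to\frac2{|\xi|},\qquad\frac{|F(z)|}{k(s)}\to\frac{e^{-\Delta}}{|\xi|^2},\qquad s\to1^-.
$$
Thus $F(z)\in X_s$ for $s$ near $1$ whenever $\xi$ belongs to $\Omega=\{0<\Re\xi<1,\ |\xi|>e^{-\Delta/2}\}$. Since $\Delta\ge0$, Fatou's lemma yields
\begin{align*}
\liminf_{s\to1^-}\int_{X_s\cap F(\D)}\frac{dA(w)}{|w|^2}\ge\int_\Omega\frac{4\,dA(\xi)}{|\xi|^2}
&=4\int_{-\pi/2}^{\pi/2}\Big(\log\frac1{\cos\psi}+\frac\Delta2\Big)d\psi\\
&=4\pi\log2+2\pi\Delta.
\end{align*}
The sets $X_s\setminus F(\D)$ increase to $\C\setminus F(\D)$, so the lemma follows from \eqref{area}.
\end{proof}

The following notation is used in this section and the next. Let $f\in\SSS$, put $\Psi=f/k$, and assume that $|\Psi(r)|\to\alpha>0$ as $r\to1^-$. By \eqref{growth}, the function
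$$
\e(t)=\log\frac{|\Psi(1-t)|}{\alpha},\quad0<t\le1,
$$
is non-decreasing, and $0\le\e\le\log\frac1\alpha$. For $0<t\le1$ and $r=1-t$, define
$$
\tau_t(\zeta)=\frac{\zeta+r}{1+r\zeta},\quad F_t=\frac{f\circ\tau_t-f(r)}{(1-r^2)f'(r)},\quad g_t=\log\frac{F_t}{k},\quad c_t=\frac{f'(r)}{k'(r)},
$$
and let $G_t=g_t\circ\tau_t^{-1}$. Then $F_t\in\SSS$. Since
\begin{equation}\label{kinv}
k\circ\tau_t-k(r)=(1-r^2)k'(r)\,k=\Big(\frac{1+r}{1-r}\Big)^2k,
\end{equation}
we have
\begin{equation}\label{rep}
f-f(r)=c_t\big(k-k(r)\big)e^{G_t}.
\end{equation}
Hence $|F_t(s)|/k(s)\to e^{-\Delta_t}$, where $\Delta_t=\log(|c_t|/\alpha)$. By \eqref{growth}, $|c_t|\le|\Psi(r)|\le1$. Therefore Lemma~\ref{Lbaz} gives
\begin{equation}\label{energy}
D(g_t)\le2\pi\Delta_t\le2\pi\e(t).
\end{equation}
Under the hypothesis of Theorem~\ref{T1} this bound improves on smaller discs.

\begin{lemma}\label{Lprop}
Suppose that $\Psi(1-t)=\lambda+O(t^\beta)$, where $\lambda\ne0$ and $\beta>0$. Then there is $\kappa>0$ such that, for $0<t\le1$ and $\frac12\le s\le1$,
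$$
|c_t-\lambda|^2\lesssim t^{\beta+\kappa},\qquad D(g_t,s)\lesssim t^{\beta+\kappa(1-s)}.
$$
\end{lemma}

\begin{proof}
Here $\alpha=|\lambda|$, and $D(g_t)\lesssim\e(t)\lesssim t^\beta$. It suffices to consider small $t$. Let $\frac14\le\zeta\le\frac12$ and $x=\tau_t(\zeta)>r$. By \eqref{kinv}, $k(x)\asymp k(x)-k(r)$, and so \eqref{rep} implies
\begin{equation}\label{seg}
c_te^{g_t(\zeta)}-\lambda=\frac{k(x)(\Psi(x)-\lambda)-k(r)(\Psi(r)-\lambda)}{k(x)-k(r)}=O(t^\beta).
\end{equation}
Thus $h=g_t-g_t(\frac14)$ is $O(t^\beta)$ on $[\frac14,\frac12]$. By Lemma~\ref{LA}(i), it is $O(t^{\beta/2})$ for $|\zeta|\le\frac34$. The two-constants theorem in $\{|\zeta|<\frac34\}\setminus[\frac14,\frac12]$ now gives $\kappa\in(0,\beta)$ such that
$$
|h(\zeta)|^2\lesssim t^{\beta+\kappa},\quad|\zeta|\le\tfrac23.
$$
Since $h(0)=-g_t(\frac14)$, the first assertion follows from \eqref{seg}. Cauchy's estimate gives $D(g_t,\frac12)\lesssim t^{\beta+\kappa}$. The second assertion then follows from Lemma~\ref{LA}(ii), because $\log_2\frac1s\ge1-s$.
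\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{hyp}, $\Psi(1-t)=\lambda+O(t^\beta)$. Let $\rho=1-\frac1n$. Cauchy's formula gives
\begin{equation}\label{cauchy}
\Big|\frac{a_n}n-\lambda\Big|\lesssim\frac1{n^2}\int_{|z|=\rho}|f'-\lambda k'|\,|dz|.
\end{equation}
The circle of integration is covered by the sets
$$
J_t=\{z:|z|=\rho,\ t\le|1-z|\le2t\},\qquad t\in\{1,\tfrac12,\tfrac14,\dots\},\quad R:=nt\ge\tfrac12,
$$
and $J_t$ has length $O(t)$. If $z$ is within distance $\frac1{2n}$ of $J_t$, then $|1-rz|\le4t$, and hence
$$
1-|\tau_t^{-1}(z)|^2=\frac{(1-r^2)(1-|z|^2)}{|1-rz|^2}\ge\frac1{32R}.
$$
In particular $|\tau_t^{-1}(z)|\le1-\frac1{64R}$.

Apply Lemma~\ref{Lprop} with $s=1-\frac1{128R}$, and write $E_t=t^{(\beta+\kappa(1-s))/2}$. Lemma~\ref{LA}(i), the sub-mean value inequality for $|G_t'|^2$ on discs of radius $\frac1{2n}$, and the conformal invariance of the Dirichlet integral give
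$$
|c_t-\lambda|\lesssim E_t,\qquad\max_{J_t}|G_t|\lesssim E_t\sqrt{\log(128R)},\qquad\int_{J_t}|G_t'|^2|dz|\lesssim nE_t^2.
$$
By \eqref{rep},
$$
f'-\lambda k'=k'\,(c_te^{G_t}-\lambda)+c_t\big(k-k(r)\big)e^{G_t}G_t'.
$$
On $J_t$ we have $|k'|\lesssim t^{-3}$ and $|k-k(r)|\lesssim t^{-2}$. The Cauchy--Schwarz inequality therefore yields
$$
\frac1{n^2}\int_{J_t}|f'-\lambda k'|\,|dz|\lesssim R^{-\frac32}E_t\exp\Big(\max_{J_t}|G_t|\Big).
$$

If $t>n^{-1/6}$, the exponential is at most $e^{C\sqrt{\log n}}\lesssim n^{1/4}$. These values of $t$ contribute $O(1/n)$ to \eqref{cauchy}. If $t\le n^{-1/6}$, the exponential is bounded, and $E_t\le(R/n)^{\beta/2}e^{-c(\log n)/R}$ for some $c>0$. It follows that
$$
\Big|\frac{a_n}n-\lambda\Big|\lesssim\frac1n+n^{-\frac\beta2}(\log n)^{\frac{\beta-3}2}\sum_R\Big(\frac{\log n}{R}\Big)^{\frac{3-\beta}2}e^{-c\frac{\log n}R}.
$$
The last sum is bounded independently of $n$, since $R$ runs through a geometric progression of ratio $2$. This proves \eqref{main}.
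\end{proof}

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{S3}

From now on a dot denotes differentiation with respect to the angular variable. For $2\pi$-periodic functions we use the seminorm
\begin{equation}\label{douglas}
\|h\|_*^2=\sum_{j\in\mathbb Z}|j||\widehat h(j)|^2\asymp\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{|h(\psi)-h(\psi')|^2}{|e^{i\psi}-e^{i\psi'}|^2}\,d\psi'd\psi,
\end{equation}
where the comparison is Douglas' formula. Parseval's identity implies
\begin{equation}\label{pair}
\Big|\int_{-\pi}^\pi h_1\dot h_2\,d\psi\Big|\le2\pi\|h_1\|_*\|h_2\|_*,\qquad\|h\|_*^2\le\|h\|_\infty\|\dot h\|_\infty.
\end{equation}

The function $g$ in Lemma~\ref{Lbaz} is in general of size $\sqrt\Delta$. The next lemma shows that the odd part of $\Im g$ is, in a weak sense, only of size $\Delta$.

\begin{lemma}\label{Lodd}
Let $F$, $g$ and $\Delta$ be as in Lemma~\ref{Lbaz}, with $\Delta\le\Delta_0$. Let $R\ge1$ and $0<\psi_0<\frac\pi2$. Let $\vp$ be a real odd $C^1$-function supported in $\psi_0\le|\psi|\le\pi-\psi_0$, with $|\vp|\le1$ and $|\dot\vp|\le R$. Then
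$$
\Big|\int_{-\pi}^\pi\vp(\psi)\Im g(e^{i\psi})\,d\psi\Big|\le C(\Delta_0,\psi_0)\sqrt R\,\Delta.
$$
\end{lemma}

\begin{proof}
For $\frac12\le s\le1$, write $x_s(\psi)=\log|k(se^{i\psi})|$ and $g(se^{i\psi})=u_s(\psi)+iv_s(\psi)$. The function $x_1$ is even, and $\dot x_1(\psi)=-\cot\frac\psi2$. Hence there is $\Theta\in C^2(\mathbb R)$ such that
$$
\frac{d}{d\psi}\Theta(x_1(\psi))=\vp(\psi),\qquad|\Theta|+|\Theta'|\lesssim1,\qquad|\Theta''|\lesssim R.
$$
We choose it so that $\Theta'$ is supported in the interval with endpoints $x_1(\pi-\psi_0)$ and $x_*=x_1(\psi_0)$, and $\Theta=0$ on $[x_*,\infty)$.

Let $s<1$, and let $p_s(\psi)=\frac{d}{d\psi}\arg k(se^{i\psi})$, which is the Poisson kernel. Stokes' theorem for the form $\Theta(\log|w|)\,d\arg w$ in the exterior of $F(s\D)$ gives
\begin{equation}\label{stokes}
\int_{-\pi}^\pi\Theta(x_s+u_s)(p_s+\dot v_s)\,d\psi=-\int_{\C\setminus F(s\D)}\Theta'(\log|w|)\frac{dA(w)}{|w|^2}.
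\end{equation}
As $s\to1^-$, the right-hand side tends to a limit which is $O(\Delta)$ by Lemma~\ref{Lbaz}.

The term containing $p_s$ tends to zero. Indeed, for $|\psi|\le\sqrt{1-s}$ we have $x_s\ge\log\frac1{1-s}-C$ and $|u_s|^2\lesssim\log\frac1{1-s}$, so $\Theta(x_s+u_s)=0$ there when $s$ is near $1$. The integral of $p_s$ over the rest of the circle tends to zero. Moreover, an integration by parts gives
$$
\int_{-\pi}^\pi\Theta(x_s)\dot v_s\,d\psi=-\int_{-\pi}^\pi v_s\,\frac{d}{d\psi}\Theta(x_s)\,d\psi\to-\int_{-\pi}^\pi\vp\, v_1\,d\psi.
$$
Since $\|v_s\|_*^2\lesssim\Delta$, by \eqref{pair} and \eqref{stokes} it remains to show that
\begin{equation}\label{hs}
\|\Theta(x_s+u_s)-\Theta(x_s)\|_*^2\lesssim R\Delta.
\end{equation}

Put $b(\psi,y)=\Theta(x_s(\psi)+y)-\Theta(x_s(\psi))$. Then $|\partial_yb|\lesssim1$ and $|b|\lesssim|y|$. The derivative $\partial_\psi b$ vanishes unless $x_s\le x_*+|y|$. Also $|\dot x_s|\le2/|1-se^{i\psi}|\lesssim e^{x_s/2}$. Hence $|\partial_\psi b|\lesssim R|y|e^{|y|/2}$, and so
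$$
|b(\psi,y)-b(\psi',y')|\lesssim|y-y'|+|y|\min\big\{1,Re^{|y|/2}|e^{i\psi}-e^{i\psi'}|\big\}.
$$
Take $y=u_s(\psi)$ and $y'=u_s(\psi')$ in \eqref{douglas}, and integrate the second term in $\psi'$ first. The left-hand side of \eqref{hs} is then bounded by a constant times
$$
\|u_s\|_*^2+R\int_{-\pi}^\pi u_s^2e^{|u_s|/2}\,d\psi.
$$
This is $O(R\Delta)$ by Lemmas~\ref{LA}(iii) and~\ref{Lbaz}.
\end{proof}

We return to the notation introduced after Lemma~\ref{Lbaz}. In the next two results the constants depend only on $\alpha$.

\begin{lemma}\label{Lct}
For $0<t,t'\le\frac12$,
$$
|c_t-\Psi(1-t')|^2\lesssim\Big(1+\Big|\log\frac t{t'}\Big|\Big)\,\e(\max\{t,t'\}).
$$
\end{lemma}

\begin{proof}
Let $q=f'k/(fk')$. On $(0,1)$ we have $\Psi'/\Psi=(q-1)k'/k$ and $|q|\le1$. Thus $|1-q|^2\le2(1-\Re q)$, and
$$
\int_r^1|1-q|^2\frac{k'}{k}\,dx\le2\e(1-r).
$$
Since $|\Psi|\le1$ on $(0,1)$, the Cauchy--Schwarz inequality gives
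\begin{equation}\label{psiinc}
|\Psi(r')-\Psi(r)|^2\le2\e(1-r)\log\frac{k(r')}{k(r)},\quad\tfrac12\le r\le r'<1.
\end{equation}
It therefore suffices to treat $t'=t$. Let $r=1-t$ and $r'=\tau_t(\frac12)$. By \eqref{rep},
$$
c_te^{g_t(1/2)}=\Psi(r)+\frac{k(r')}{k(r')-k(r)}\big(\Psi(r')-\Psi(r)\big).
$$
Here $k(r)\asymp k(r')\asymp k(r')-k(r)$ by \eqref{kinv}, and $|g_t(\frac12)|^2\lesssim\e(t)$ by \eqref{energy}. The assertion now follows from \eqref{psiinc}.
\end{proof}

Both theorems are consequences of the following estimate.

\begin{proposition}\label{Pmain}
Let $f\in\SSS$ satisfy $|f(r)|/k(r)\to\alpha>0$. Then, for $n\ge2$,
$$
\Big|\frac{|a_n|}n-\alpha\Big|\lesssim\frac1n+\sum_{t\ge1/n}\left(\frac{\e(t)}{nt}+\min\left\{\frac{\e(t)}{(nt)^{1/2}},\frac{\e(t)^{1/2}}{(nt)^{3/2}}\right\}\right),
$$
where $t$ runs through $\frac12,\frac14,\frac18,\dots$
\end{proposition}

\begin{proof}
Let $\rho=1-\frac1n$, and define the odd function
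\begin{align*}
K_n(\theta)&=\sum_{j\ge1}\Big(\Big(1-\frac jn\Big)_+-\rho^j\Big)\sin j\theta\\
&=\frac1{4n\sin^2\frac\theta2}\left(\frac{\sin\theta}{n|1-\rho e^{i\theta}|^2}-\sin n\theta\right).
\end{align*}
By \eqref{LM} and Lemma~\ref{Lbaz}, $\|\Psi\|_{H^2}\le1/\alpha$. Since $a_n=\sum_j(n-j)_+\widehat\Psi(j)$, we have
\begin{equation}\label{kernel}
\frac{a_n}n=\Psi(\rho)+\frac1{\pi i}\int_{-\pi}^\pi\Psi(e^{i\theta})K_n(\theta)\,d\theta.
\end{equation}
For $t=\frac12,\frac14,\dots$, choose smooth even functions $\chi_t\ge0$ supported in $t/2\le|\theta|\le2t$, such that $|\dot\chi_t|\lesssim1/t$ and $\sum_t\chi_t=1$ for $0<|\theta|\le\frac12$. The part of the integral in \eqref{kernel} corresponding to $1-\sum_t\chi_t$ is $O(1/n)$.

Fix $t$, and put $r=1-t$ and $R=nt$. On $\T$ the function $k$ is real and even in $\theta$. By \eqref{rep},
$$
\Psi=c_t\Big(1-\frac{k(r)}k\Big)(e^{G_t}-1)+c_t+\frac{f(r)-c_tk(r)}{k}.
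$$
The last two terms are even, so they are annihilated by $\chi_tK_n$. Substitute $e^{i\theta}=\tau_t(e^{i\psi})$, that is, $\tan\frac\theta2=\frac t{2-t}\tan\frac\psi2$, and put
$$
\vp_t(\psi)=\chi_t(\theta)K_n(\theta)\Big(1+4k(r)\sin^2\frac\theta2\Big)\frac{d\theta}{d\psi}.
$$
We obtain
\begin{equation}\label{decomp}
\frac{a_n}n=\Psi(\rho)+\sum_tc_t(\ell_t+q_t)+O\Big(\frac1n\Big),
\end{equation}
where, with $g_t$ evaluated at $e^{i\psi}$,
$$
\ell_t=\frac1{\pi i}\int_{-\pi}^\pi\vp_t\,g_t\,d\psi,\qquad q_t=\frac1{\pi i}\int_{-\pi}^\pi\vp_t\,(e^{g_t}-1-g_t)\,d\psi.
$$

The function $\vp_t$ is real and odd, and it is supported in $\psi_0\le|\psi|\le\pi-\psi_0$ for an absolute $\psi_0>0$. On its support, $d\theta/d\psi\asymp t$ and $|d^2\theta/d\psi^2|\lesssim t$. Its primitive $\Phi_t(\psi)=\int_{-\pi}^\psi\vp_t$ is periodic.

Suppose that $R\ge1$. The closed formula for $K_n$ gives
$$
|\vp_t|\lesssim R^{-1},\qquad|\dot\vp_t|\lesssim1,\qquad|\Phi_t|\lesssim R^{-2},
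$$
where for the last bound the term with $\sin n\theta$ is integrated by parts. We use \eqref{energy} together with \eqref{pair}, Lemma~\ref{Lodd} and Lemma~\ref{LA}(iii), respectively, to obtain
\begin{equation}\label{big}
|\ell_t|\lesssim\frac{\e(t)^{1/2}}{R^{3/2}},\qquad|\Re\ell_t|\lesssim\frac{\e(t)}{R^{1/2}},\qquad|q_t|\lesssim\frac{\e(t)}R.
\end{equation}
Suppose that $R<1$. The series for $K_n$ gives $|\dot K_n|\lesssim n^2$ and $|K_n|\lesssim n^2|\theta|$. Thus $|\vp_t|+|\dot\vp_t|\lesssim R^2$, and the same three results yield
\begin{equation}\label{small}
|\ell_t|\lesssim R^2\e(1/n)^{1/2},\qquad|\Re\ell_t|+|q_t|\lesssim R^2\e(1/n).
\end{equation}

Set
$$
L=\sum_t\ell_t,\qquad Q=\frac1n+\sum_{t\ge1/n}\frac{\e(t)}{nt}.
$$
Then $\e(1/n)\le2Q$ by monotonicity. By \eqref{big}, \eqref{small} and Lemma~\ref{Lct} with $t'=1/n$,
$$
\sum_t|q_t|+\sum_t|c_t-\Psi(\rho)||\ell_t|+|L|^2\lesssim Q.
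$$
Hence \eqref{decomp} becomes $a_n/n=\Psi(\rho)(1+L)+O(Q)$. Finally,
$$
0\le|1+L|-1-\Re L\le\tfrac12|L|^2,\qquad0\le|\Psi(\rho)|-\alpha\le\e(1/n).
$$
Therefore $\big||a_n|/n-\alpha\big|\lesssim Q+|\Re L|$. The bounds for $|\ell_t|$ and $|\Re\ell_t|$ in \eqref{big} and \eqref{small} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
After a rotation, the direction of maximal growth is the positive axis. If $\alpha=1$, then $f=k$ by Lemma~\ref{Lbaz}, so let $\alpha<1$. We have
\begin{equation}\label{epsM}
\e(1-r)\le\frac1\alpha\Big(\frac{M(r,f)}{k(r)}-\alpha\Big).
\end{equation}
Since $\e$ is non-decreasing, Proposition~\ref{Pmain} gives
$$
\Big|\frac{|a_n|}n-\alpha\Big|\lesssim\frac1n+\frac1{\sqrt n}\int_{1/n}^1\frac{\e(t)}{t^{3/2}}\,dt.
$$
Because $M(r,f)/k(r)\ge(1-r)^2$, the integral in the theorem is bounded below by a positive constant depending only on $\alpha$. This absorbs the term $1/n$, and \eqref{epsM} finishes the proof.
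\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
After a rotation, \eqref{hypM} and \eqref{epsM} give $\e(t)\lesssim t^\delta$. In Proposition~\ref{Pmain} use the first term of the minimum for $t\le t_*=n^{-2/(2+\delta)}$, and the second for $t>t_*$. We get
$$
\Big|\frac{|a_n|}n-\alpha\Big|\lesssim\frac1n\sum_{t\ge1/n}t^{\delta-1}+n^{-\frac12}\sum_{1/n\le t\le t_*}t^{\delta-\frac12}+n^{-\frac32}t_*^{\frac{\delta-3}2}.
$$
Since
$$
n^{-\frac12}t_*^{\delta-\frac12}=n^{-\frac32}t_*^{\frac{\delta-3}2}=n^{-\frac{5\delta}{2\delta+4}},
$$
each of the three terms is $O(\Lambda_\delta(n))$.
\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{S4}

We start from a conformal map whose image omits a thin region around a curve tending to infinity. We then make the two sides of this region oscillate together. The amplitude may be much larger than the width of the region, because the two sides approach each other only to second order.

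In this section a function on $\T$ is regarded as a function of $\theta\in[-\pi,\pi]$. Let $0<\beta\le1$. Let $B$ be analytic and injective on $\overline\D\setminus\{1\}$, with $B'\ne0$ there, and suppose that $(1-z)^2B(z)\to1$ as $z\to1$. Write $B=U+iV$ on $\T$, and assume that
\begin{equation}\label{adm1}
\theta^3\dot U(\theta)\to2,\qquad\dot V(\theta)=O\big(|\theta|^{\frac\beta2-3}\big),\qquad\theta\to0.
\end{equation}
For small $\theta\ne0$ there is then a unique small $\sigma(\theta)$ of the opposite sign with $U(\sigma(\theta))=U(\theta)$. The map $\sigma$ is an involution, and $\sigma(\theta)/\theta\to-1$. We call $B$ \emph{$\beta$-admissible} if, in addition,
\begin{equation}\label{adm2}
V(\theta)-V(\sigma(\theta))\gtrsim\theta^{\beta-2}\quad\text{for small }\theta>0.
\end{equation}

\begin{lemma}\label{Lpert}
Let $B$ be $\beta$-admissible. Let $P$ be analytic in $\D$ and of class $C^1$ on $\T\setminus\{1\}$, with $(1-z)^2P$ continuous on $\overline\D$. Put
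$$
m_0(t)=t^2\max_{t/2\le|\theta|\le2t}|P(\theta)|,\qquad m_1(t)=t^3\max_{t/2\le|\theta|\le2t}|\dot P(\theta)|.
$$
Assume that, for small $t>0$,
$$
m_0(t)\lesssim t^{\frac\beta2},\qquad m_1(t)\lesssim1,\qquad m_0(t)m_1(t)\lesssim t^\beta,
$$
and $|\Im P(t)-\Im P(\sigma(t))|\lesssim t^{\beta-2}$. Then, for all small $\eta>0$, the function $F=B+\eta P$ is injective on $\overline\D\setminus\{1\}$, and $\dot F\ne0$ on $\T\setminus\{1\}$.
\end{lemma}

\begin{proof}
Fix a small $t_0>0$. For small $\eta$ we have $\theta^3\Re\dot F(\theta)\ge1$ when $0<|\theta|\le t_0$. Hence, if $\Re F$ takes the same value at two points of this set, we may label them so that $\theta'<0<\theta$. Since $\theta^2U(\theta)\to-1$ and $m_0\to0$, both $\theta'$ and $\sigma(\theta)$ lie in $[-2\theta,-\theta/2]$. Further,
$$
|U(\theta')-U(\sigma(\theta))|=|U(\theta')-U(\theta)|\le2\eta\, m_0(\theta)\theta^{-2},
$$
so that $|\theta'-\sigma(\theta)|\lesssim\eta\, m_0(\theta)\theta$. By \eqref{adm1}, \eqref{adm2} and the hypotheses on $P$,
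\begin{align*}
\Im F(\theta)-\Im F(\theta')&\ge(c-C\eta)\theta^{\beta-2}-C\eta\, m_0(\theta)\theta\big(\theta^{\frac\beta2-3}+m_1(\theta)\theta^{-3}\big)\\
&\ge(c-C'\eta)\theta^{\beta-2}>0.
\end{align*}
Thus $F$ is injective on $0<|\theta|\le t_0$.

On $|\theta|\ge t_0$ the function $F$ is bounded uniformly in $\eta\le1$. So there is $t_1\in(0,t_0)$, independent of $\eta$, such that none of the values taken there is taken on $0<|\theta|<t_1$. On the compact arc $|\theta|\ge t_1$ the map $B$ is a $C^1$-embedding, and hence so is $F$ for small $\eta$. Therefore $F$ is injective on $\T\setminus\{1\}$, and $\dot F\ne0$ there.

Finally, $B(\D)$ is a Jordan domain on the sphere. Choose a point $w_0$ exterior to it. Then $|B-w_0|\gtrsim|1-z|^{-2}\gtrsim|P|$ in $\D$. For small $\eta$, the function $1/(F-w_0)$ is thus analytic in $\D$, continuous on $\overline\D$ and injective on $\T$. By Darboux's theorem it is injective on $\overline\D$.
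\end{proof}

The perturbation will be a lacunary sum of polynomials.

\begin{lemma}\label{Lsum}
Let $B$ be $\beta$-admissible. Suppose that for each large $n$ there are numbers $1/n\le T_n<T_n'\lesssim n^{-1/(1+\beta)}$ and a polynomial $P_n$, containing only powers $z^j$ with $n/2\le j\le3n/2$, such that:
\begin{itemize}
\item[\rm(a)] $|P_n|+n^{-1}|\dot P_n|\lesssim n^{-1/2}|\theta|^{(\beta-5)/2}$ for $T_n\le|\theta|\le T_n'$;
\item[\rm(b)] $|P_n|+|\dot P_n|\le1/n$ on the rest of $\T$;
\item[\rm(c)] $|\Im P_n(\theta)-\Im P_n(\sigma(\theta))|\le1/n$ in a fixed neighborhood of $\theta=0$.
\end{itemize}
Then there are $\eta>0$ and integers $n_j$ with $n_{j+1}\ge4n_j$ such that $F=B+\eta\sum_jP_{n_j}$ is univalent in $\D$. Moreover, $(1-z)^2F$ is continuous on $\overline\D$ with value $1$ at $z=1$, and
$$
\widehat F(n_j)=\widehat B(n_j)+\eta\widehat{P_{n_j}}(n_j).
$$
\end{lemma}

\begin{proof}
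Choose the $n_j$ so that also $T'_{n_{j+1}}<T_{n_j}/4$, and let $P=\sum_jP_{n_j}$. By (a) and (b), $|(1-z)^2P_n|\lesssim(T_n')^{\beta/2}+1/n$ on $\T$. Hence the series for $(1-z)^2P$ converges uniformly on $\overline\D$. By (b), $P$ is of class $C^1$ on $\T\setminus\{1\}$.

An interval $[t/2,2t]$ meets at most one of the intervals $[T_{n_j},T'_{n_j}]$. If it meets none, then $m_0(t)\lesssim t^2$ and $m_1(t)\lesssim t^3$. If it meets the one with $n_j=n$, then $nt\gtrsim1$ and $nt^{1+\beta}\lesssim1$, and
$$
m_0(t)\lesssim t^{\frac\beta2}(nt)^{-\frac12}+t^2,\qquad m_1(t)\lesssim t^{\frac\beta2}(nt)^{\frac12}\lesssim1.
$$
Together with (c), this shows that Lemma~\ref{Lpert} applies. The formula for $\widehat F(n_j)$ holds because the polynomials $P_{n_j}$ have no powers in common.
\end{proof}

The last lemma keeps the perturbation small in the region
$$
\Gamma=\{re^{i\theta}\in\D:|\theta|\le1-r\}.
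$$

\begin{lemma}\label{Laxis}
Let $N\ge1$ and $N(\log n)/n\le T\le1$. Let $Q$ be a polynomial with a zero of order at least $n/2$ at the origin. If $|Q|\le1$ on $\T$ and $|Q(\theta)|\le n^{-N}$ for $|\theta|\le T$, then $|Q|\le n^{-cN}$ in $\Gamma$, where $c>0$ is absolute.
\end{lemma}

\begin{proof}
Let $z=re^{i\theta}\in\Gamma$. If $1-r\ge T/2$, then $|Q(z)|\le r^{n/2}\le n^{-N/4}$. Otherwise the arc $\{e^{i\psi}:|\psi|\le T\}$ has harmonic measure at least $c$ at $z$, and the two-constants theorem applies.
\end{proof}

To define the admissible maps, let $Z=1/(1-z)$. This function maps $\D$ onto $\Re Z>\frac12$, and
\begin{equation}\label{Zp}
Z^p=\Big(2\sin\frac\theta2\Big)^{-p}e^{ip(\pi-\theta)/2},\quad z=e^{i\theta},\quad0<\theta\le\pi.
\end{equation}
Put
$$
B_\delta=\begin{cases}Z^2+Z^{2-\delta},&0<\delta\le1,\\ Z^2-e^{(1-Z)/2},&\delta>1.\end{cases}
$$
In both cases $\Re(dB_\delta/dZ)>0$ for $\Re Z\ge\frac12$, so $B_\delta$ is injective on $\overline\D\setminus\{1\}$. Its Taylor coefficients are real, and hence $\sigma(\theta)=-\theta$. By \eqref{Zp}, as $\theta\to0^+$,
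$$
\Im Z^2\sim\frac1\theta,\qquad\Im Z^{2-\delta}\sim\theta^{\delta-2}\sin\frac{\pi\delta}2\quad(0<\delta\le1).
$$
The exponential term is bounded, and its angular derivative is $O(\theta^{-2})$. Therefore $B_\delta$ is $\beta$-admissible with $\beta=\min\{\delta,1\}$. Since $B_\delta(0)=0$ for $\delta>1$, we also have, for every $\delta>0$,
\begin{equation}\label{Brad}
(1-r)^2\big(B_\delta(r)-B_\delta(0)\big)=1+O\big((1-r)^\delta\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T4}]
(i) Fix an integer $m\ge\delta$ and a large number $N$, depending on $m$. For large $n$ put
$$
T=25(N+2)\frac{\log n}n,\qquad a=\Big\lceil\frac{10}T\Big\rceil,\qquad b=\Big\lfloor\frac n{4a}\Big\rfloor\ge\frac{nT}{50}.
$$
Consider the Jackson-type kernel
$$
W(\theta)=\gamma\left(\frac{\sin(a\theta/2)}{a\sin(\theta/2)}\right)^{2b},\qquad\int_{-\pi}^\pi W\,d\theta=1.
$$
It is a non-negative trigonometric polynomial of degree at most $n/4$, so $\gamma=W(0)\le n$. For $T\le|\theta|\le\pi$ we have
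$$
W(\theta)\le n(\pi/10)^{2b}\le ne^{-nT/25}=n^{-N-1}.
$$
Let $\Pi(\theta)=\int_{2T\le|\psi|\le3T}W(\theta-\psi)\,d\psi$. Then $\Pi$ is an even trigonometric polynomial of degree at most $n/4$, with $0\le\Pi\le1$, $|\dot\Pi|\lesssim n$ and $\int\Pi\,d\theta=2T$. Outside $T\le|\theta|\le4T$ we have $\Pi+|\dot\Pi|\le n^{-N}$.

Regard $\Pi$ as a Laurent polynomial in $z$, and define
$$
P_n(z)=iA\,T^{-2m}(1-z)^{2m}z^{n-m}\Pi(z),\qquad A=n^{-\frac12}T^{\frac{\beta-5}2}.
$$
On $\T$,
$$
P_n(\theta)=(-1)^miA\,e^{in\theta}\Big(\frac{2\sin(\theta/2)}T\Big)^{2m}\Pi(\theta).
$$
Since $AT^{-2m}\le n^{2m+2}$, conditions (a) and (b) of Lemma~\ref{Lsum} hold with $T_n=T$ and $T_n'=4T$, provided $N$ is large. Condition (c) holds for $B=B_\delta$ because $\Im P_n$ is even. Lemma~\ref{Laxis}, applied to $z^{n-m}\Pi$, gives for large $N$
\begin{equation}\label{Prad}
|P_n(z)|\le\frac{(1-z)^{2m}}n,\quad 0\le z<1.
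\end{equation}
The coefficient $\widehat{P_n}(n)$ is purely imaginary, and
$$
\frac{|\widehat{P_n}(n)|}n\gtrsim\frac{AT}n\asymp n^{-\frac\beta2}(\log n)^{\frac{\beta-3}2}.
$$

Let $F$ be given by Lemma~\ref{Lsum}, and put $\lambda=1/F'(0)$ and $f=\lambda(F-F(0))\in\SSS$. Then \eqref{hyp} follows from \eqref{Brad} and \eqref{Prad}. For $n=n_j$,
$$
\Big|\frac{a_n}n-\lambda\Big|\ge|\lambda|\frac{|\Im\widehat F(n)|}n=|\lambda|\eta\frac{|\widehat{P_n}(n)|}n,
$$
and (i) is proved.

\medskip

(ii) If $\delta<\frac12$, take the normalization of $B_\delta$. Its coefficients are positive, so \eqref{Brad} gives \eqref{hypM}, and $\widehat{B_\delta}(n)-n\asymp n^{1-\delta}$.

Let now $\frac12\le\delta\le1$ and $\beta=\delta$. We first destroy the symmetry of $B_\delta=U_0+iV_0$. Put $p=2-\frac\delta2$ and
$$
B=B_\delta+i\mu Z^p.
$$
Lemma~\ref{Lpert} applies to $P=iZ^p$, since $m_0(t)+m_1(t)\lesssim t^{\delta/2}$ and $\Im P$ is even. So for small $\mu>0$ the function $B$ is injective, with $B'\ne0$, on $\overline\D\setminus\{1\}$. It also satisfies \eqref{adm1}.

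Let $\sigma$ be the involution of $B$, let $\theta>0$ be small, and put $\theta'=-\sigma(\theta)$. The equation defining $\sigma$ reads
$$
U_0(\theta)-U_0(\theta')=\mu\big(\Im Z^p(\theta)+\Im Z^p(\theta')\big).
$$
By \eqref{Zp} and the mean value theorem,
\begin{equation}\label{shift}
\theta+\sigma(\theta)\sim\mu\sin\frac{\pi\delta}4\,|\theta|^{1+\frac\delta2},\quad\theta\to0.
\end{equation}
This holds for both signs of $\theta$ because $\sigma$ is an involution. It follows that, for small $\theta>0$,
\begin{align*}
V(\theta)-V(\sigma(\theta))&=V_0(\theta)+V_0(\theta')+\mu\big(\Re Z^p(\theta)-\Re Z^p(\theta')\big)\\
&\ge(c-C\mu^2)\theta^{\delta-2},
\end{align*}
with $c$ and $C$ independent of $\mu$. We fix $\mu$ so small that $B$ is $\delta$-admissible.

As $t\to0^+$, the function $x\mapsto t^2U(tx)+x^{-2}$ and each of its derivatives are $O(t^{\delta/2})$ on $\frac14\le|x|\le4$. The implicit function theorem therefore gives
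\begin{equation}\label{symbol}
\Big|\frac{d^j}{d\theta^j}\big(\theta+\sigma(\theta)\big)\Big|\le C_j|\theta|^{1+\frac\delta2-j},\quad j\ge0.
\end{equation}

Let $T=n^{-9/10}$ and $T'=c_0n^{-2/(2+\delta)}$. By \eqref{shift} we can fix $c_0>0$ so that
\begin{equation}\label{phase}
0<n\big(\theta+\sigma(\theta)\big)\le\frac\pi2,\quad0<|\theta|\le T'.
\end{equation}
Choose a smooth function $\chi$ with values in $[0,1]$, supported in $[2T,T'/2]$, equal to $1$ on $[4T,T'/4]$, and with $|\chi^{(j)}(\theta)|\le C_j\theta^{-j}$. Put $A(\theta)=n^{-1/2}\theta^{(\delta-5)/2}\chi(\theta)$ and
$$
\Xi(\theta)=\begin{cases}A(\theta),&T\le\theta\le T',\\ A(\sigma(\theta))\,e^{-in(\theta+\sigma(\theta))},&-T'\le\theta\le-T,\\0,&\text{otherwise}.\end{cases}
$$
Then $\Xi$ is smooth. The function $\Re(e^{in\theta}\Xi(\theta))$ equals $A(\theta)\cos n\theta$ for $\theta>0$, and it is invariant under $\sigma$. By \eqref{symbol},
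$$
|\Xi^{(j)}(\theta)|\le C_jn^{-\frac12}|\theta|^{\frac{\delta-5}2-j}\le C_jn^2T^{-j},\quad T\le|\theta|\le T'.
$$
Hence $|\widehat\Xi(l)|\le C_jn^2(|l|T)^{-j}$ for all $j$ and $l\ne0$.

Let $\Pi$ be the Fourier partial sum of $\Xi$ of order $\lfloor n/2\rfloor$. Since $nT=n^{1/10}$, we have $\|\Pi-\Xi\|_{C^1}=O(n^{-N})$ for every $N$. Consequently $P_n=iz^n\Pi$ satisfies (a), (b) and (c) of Lemma~\ref{Lsum} with $T_n=T$ and $T_n'=T'$. Lemma~\ref{Laxis}, applied to $n^{-3}P_n$, gives $|P_n|\le1/n$ in $\Gamma$ for large $n$. Further, $\widehat{P_n}(n)=i\widehat\Xi(0)$, so \eqref{shift} and \eqref{phase} yield
\begin{align*}
\Re\widehat{P_n}(n)&=\frac1{2\pi}\int_{-T'}^{-T}A(\sigma(\theta))\sin\big(n(\theta+\sigma(\theta))\big)\,d\theta\\
&\gtrsim n^{\frac12}\int_{8T}^{T'/8}\theta^{\delta-\frac32}\,d\theta\asymp n\Lambda_\delta(n).
\end{align*}
Let $F$ be given by Lemma~\ref{Lsum}. Since $\Re\widehat B(n)\ge n$, we have
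\begin{equation}\label{lower}
\frac{|\widehat F(n)|}n-1\gtrsim\Lambda_\delta(n),\quad n=n_j.
\end{equation}

It remains to estimate $M(r,F)$. Let $z=re^{i\theta}$ and $t=1-r\to0$. The function $(1-z)^2F$ is continuous on $\overline\D$ and equals $1$ at $z=1$. Hence $t^2|F(z)|\le\frac12+o(1)$ uniformly for $t\le|\theta|\le\pi$. For $y=|\theta|/t\le1$ we have $z\in\Gamma$, and thus
$$
(1-z)^2F(z)=1+i\mu(1-z)^{\frac\delta2}+O(t^\delta).
$$
Here $|\arg(1-z)|\le y$ and $|1-z|^2\ge t^2(1+y^2/2)$. Therefore
$$
t^2|F(z)|\le\frac{1+Ct^{\delta/2}y+Ct^\delta}{1+y^2/2}\le1+C't^\delta,
$$
while $t^2|F(z)|\ge1-Ct^\delta$ at $z=r$. So $(1-r)^2M(r,F)=1+O((1-r)^\delta)$. The function $f=(F-F(0))/F'(0)$ thus satisfies \eqref{hypM} with $\alpha=1/|F'(0)|$, and (ii) follows from \eqref{lower}.
\end{proof}

\end{document}
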